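\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\lclm}{lclm}
\DeclareMathOperator{\gcrd}{gcrd}

\newcommand{\pa}{\partial}
\newcommand{\calL}{{\mathcal{L}}}
\newcommand{\calS}{{\mathcal{S}}}
\newcommand{\calT}{{\mathcal{T}}}

\title{A Short Solution of the Equivalence Problem\\ for Generalized Airy Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cao, Feng, Li and Qiu recently answered a question of Katz by proving that equivalent
generalized Airy operators of coprime type are equal. We give a short proof of their
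theorem which uses no solutions of differential equations. An equivalence and its inverse
both have polynomial coefficients, and the leading form of their product shows that both are
constant. The argument proves more: a generalized Airy operator of coprime type is the only
monic operator with polynomial coefficients in its equivalence class.
\end{abstract}

\section{Introduction}
Throughout, $k$ is a field of characteristic zero, not necessarily algebraically closed, and
$\delta=d/dx$. We work with the rings of differential operators
\[
  A=k[x][\pa]\ \subset\ R=k(x)[\pa],\qquad \pa f=f\pa+\delta(f).
\]
An operator is monic if the coefficient of its highest power of $\pa$ is $1$. The ring $R$ has
right division with remainder. Hence it has greatest common right divisors ($\gcrd$), which
satisfy a B\'ezout identity, and least common left multiples ($\lclm$); see \cite{Ore}.

\begin{definition}\label{DEF:equivalence}
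Let $\calL_1,\calL_2\in R$ be nonzero. We write $\calL_1\sim\calL_2$, and call the two
operators equivalent over $k(x)$, when some nonzero $\calT\in R$ satisfies
\[
  \gcrd(\calT,\calL_1)=1\quad\text{and}\quad\lclm(\calT,\calL_1)=\calL_2\calT.
\]
\end{definition}

\begin{definition}
Let $n,m\geq 1$. If $P$ is a monic polynomial over $k$ of degree $n$, and $Q$ is a polynomial
over $k$ of degree $m$ without constant term, then $P(\pa)+Q(x)$ is called a generalized Airy
operator of type $(n,m)$.
\end{definition}

For coprime $n$ and $m$, Katz \cite[Theorem 4.2.7]{Katz} described the differential Galois
groups of these operators. His description depends on whether the operator is equivalent to its
adjoint, and this led him to the following question.

\begin{question}\label{Ques:Katz}
When $\gcd(n,m)=1$, must two equivalent generalized Airy operators of type $(n,m)$ coincide?
\end{question}

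Saidane \cite{Saidane} settled the case $n=3$. The general case was settled by Cao, Feng, Li and
Qiu \cite[Theorem 4.4]{CFLQ}, whose proof is the only earlier one known to us. They construct a
basis of formal solutions at infinity and estimate Bell polynomials in their logarithmic
derivatives. They deduce that a nontrivial equivalence forces one of three relations among
degrees, and then exclude each relation.

The proof given here needs none of these steps. Its new point is to use the transforming operator
$\calT$ \emph{together with its inverse} $\calS$. Both can be chosen in $A$ and of order less
than $n$. If $x$ has weight $n$ and $\pa$ has weight $m$, their leading forms are then
monomials. But $\calS\calT-1$ is a left multiple of $\calL_1$, whose leading form is a binomial,
and this is possible only if $\calT$ is constant. The argument never uses that $\calL_2$ is an
Airy operator.

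The ingredients themselves are known. Polynomiality of $\calT$ is proved with power series in
\cite[Lemma 4.3]{CFLQ}; we obtain it instead by the differentiation trick familiar from the proof
that the Weyl algebra $A$ is simple. Weighted leading forms go back at least to Dixmier
\cite[\S2]{Dixmier}. The way coprimality is applied to operators of order less than $n$ appears,
in terms of Newton polygons, in \cite[Corollary 4.2]{CFLQ}. We prove what we need of all three.

Section 2 removes denominators, and Section 3 compares leading forms. In Section 4 we combine the
two to answer Question~\ref{Ques:Katz} and to recover the criterion for self-duality.

\section{Removing denominators}
Let $\calL\in A$ be monic of order $n$. Right division by $\calL$ introduces no denominators, so
each $F\in A$ can be written as
\begin{equation}\label{EQ:division}
  F=U\calL+F_0,\qquad U,F_0\in A,\quad \ord(F_0)<n.
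\end{equation}
A nonzero element of $R\calL$ has order at least $n$. So if $F\in R\calL$, then $F_0=0$; that is,
$A\cap R\calL=A\calL$.

\begin{lemma}\label{LM:denominators}
Let $u,v$ be elements of a left $R$-module, with $v\in Ru$. If $\calL v=0$ for some monic
$\calL\in A$, then $v\in Au$.
\end{lemma}
\begin{proof}
Put $n=\ord(\calL)$. By \eqref{EQ:division}, $Av$ is generated over $k[x]$ by
$v,\pa v,\dots,\pa^{n-1}v$. These elements lie in $Ru$, so a common denominator gives a nonzero
$p\in k[x]$ with $pAv\subseteq Au$. For every $z\in Av$ we then have
\[
  \delta(p)z=\pa(pz)-p(\pa z)\in Au.
\]
Thus $\delta(p)$ has the same property as $p$. After $\deg(p)$ such steps we reach a nonzero
constant, since $k$ has characteristic zero. Hence $Av\subseteq Au$.
\end{proof}

\section{Leading forms}
Fix $n,m\geq1$, and give $x^i\pa^j$ the weight $ni+mj$. For a nonzero
$F=\sum c_{ij}x^i\pa^j\in A$, let $\wt(F)$ be the largest weight of a term of $F$. The leading
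form of $F$ is the commutative polynomial
\[
  \sigma(F)=\sum_{ni+mj=\wt(F)}c_{ij}x^iy^j\in k[x,y].
\]
Because $\pa x=x\pa+1$, moving $\pa$ past $x$ only creates terms of smaller weight. As $k[x,y]$
is a domain, it follows that for nonzero $F,G\in A$,
\begin{equation}\label{EQ:product}
  \wt(FG)=\wt(F)+\wt(G),\qquad \sigma(FG)=\sigma(F)\sigma(G).
\end{equation}

\begin{lemma}\label{LM:constant}
Let $\calL$ be a generalized Airy operator of type $(n,m)$ with $\gcd(n,m)=1$. If
$\calS,\calT\in A$ are nonzero operators of order less than $n$ and $\calS\calT-1\in A\calL$,
then $\calT\in k$.
\end{lemma}
\begin{proof}
By coprimality, the weights $ni+mj$ with $0\leq j<n$ are pairwise distinct. Hence
$\sigma(\calS)$ and $\sigma(\calT)$ are monomials. On the other hand, $\sigma(\calL)=y^n+bx^m$,
where $b\neq0$ is the coefficient of $x^m$ in $\calL$.

Write $\calS\calT-1=U\calL$ with $U\in A$, and suppose that $\calT\notin k$. Then
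$\wt(\calS\calT)>0$, so $\calS\calT-1$ is nonzero and has the same leading form as $\calS\calT$.
By \eqref{EQ:product},
\[
  \sigma(\calS)\,\sigma(\calT)=\sigma(U)\,(y^n+bx^m).
\]
This is impossible, because every divisor of a monomial in $k[x,y]$ is a monomial.
\end{proof}

\section{Main results}
Taking $\calL_2$ to be a generalized Airy operator in the next theorem gives
\cite[Theorem 4.4]{CFLQ}, and so answers Question~\ref{Ques:Katz}.

\begin{theorem}\label{THM:main}
Let $\calL_1$ be a generalized Airy operator of type $(n,m)$ with $\gcd(n,m)=1$, and let
$\calL_2\in A$ be any monic operator of order $n$. If $\calL_1\sim\calL_2$, then
$\calL_1=\calL_2$.
\end{theorem}
\begin{proof}
Take $\calT$ as in Definition~\ref{DEF:equivalence}. Let $u\neq0$ be the class of $1$ in
$R/R\calL_1$, and put $v=\calT u$. Then $\calL_1u=0$, and $\calL_2v=0$ because
$\calL_2\calT\in R\calL_1$. Since $\gcrd(\calT,\calL_1)=1$, we have $1\in R\calT+R\calL_1$, and
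so $u\in Rv$.

Two applications of Lemma~\ref{LM:denominators} give $v\in Au$ and $u\in Av$. Taking remainders
on division by $\calL_1$ and by $\calL_2$ respectively, we obtain
\[
  v=\calT_0u,\qquad u=\calS v,
\]
where $\calT_0,\calS\in A$ have order less than $n$. Both are nonzero, since
$\calS\calT_0u=u\neq0$. The same equality shows that
$\calS\calT_0-1\in A\cap R\calL_1=A\calL_1$.

By Lemma~\ref{LM:constant}, $\calT_0$ is a nonzero constant. Hence $\calL_2v=0$ gives
$\calL_2u=0$, that is, $\calL_2\in R\calL_1$. Both operators are monic of order $n$, so they are
equal.
\end{proof}

The monic adjoint of a generalized Airy operator $\calL=P(\pa)+Q(x)$ of order $n$ is
\[
  \calL^*=(-1)^n\bigl(P(-\pa)+Q(x)\bigr),
\]
and $\calL$ is called self-dual when $\calL\sim\calL^*$. As in \cite[Theorem 4.6]{CFLQ}, the
theorem decides when this happens.

\begin{corollary}
If $\gcd(n,m)=1$, a generalized Airy operator $\calL=P(\pa)+Q(x)$ of type $(n,m)$ is self-dual
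exactly when $n$ is even and $P(-Y)=P(Y)$.
\end{corollary}
\begin{proof}
By Theorem~\ref{THM:main}, $\calL$ is self-dual exactly when $\calL=\calL^*$. Comparing the
coefficients of $x^m$ shows that this equality requires $n$ to be even. For even $n$ it reads
$P(\pa)=P(-\pa)$.
\end{proof}

\begin{remark}
Coprimality is used only in the first line of the proof of Lemma~\ref{LM:constant}, and the
classical ladder operators show that it cannot be omitted. For $\calL=\pa^2-x^2$ we have
\[
  (\pa-x)(\pa+x)-1=\calL,\qquad (\calL-2)(\pa+x)=(\pa+x)\calL.
\]
Thus $\calL\sim\calL-2$, although both operators are of type $(2,2)$. Here the leading forms
$y-x$ and $y+x$ are not monomials, and their product is $\sigma(\calL)$.
\end{remark}

\begin{thebibliography}{CFLQ26}
\bibitem[CFLQ26]{CFLQ}
Y.~Cao, R.~Feng, Y.~Li and R.~Qiu.
The equivalence problem for generalized Airy operators.
arXiv:2607.00359, 2026.

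\bibitem[Dix68]{Dixmier}
J.~Dixmier.
Sur les alg\`ebres de Weyl.
\emph{Bull. Soc. Math. France}, 96:209--242, 1968.

\bibitem[Kat87]{Katz}
N.~M.~Katz.
On the calculation of some differential Galois groups.
\emph{Invent. Math.}, 87:13--61, 1987.

\bibitem[Ore33]{Ore}
O.~Ore.
Theory of non-commutative polynomials.
\emph{Ann. of Math. (2)}, 34:480--508, 1933.

\bibitem[Sai]{Saidane}
L.~Saidane.
Propri\'et\'es alg\'ebriques des op\'erateurs d'Airy de petit ordre.
Cited after the account in \cite[\S1]{CFLQ}.
\end{thebibliography}
\end{document}
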